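\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harnack inequalities without a pointwise curvature bound]
{Dimension-free Harnack inequalities for conjugate heat equations
without a pointwise curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

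\begin{abstract}
Cheng and Thalmaier proved a dimension-free Harnack inequality for the
conjugate heat semigroup of a geometric flow, assuming a pointwise
lower curvature bound and a gradient bound on the potential. We show
that such an inequality, for every power $p>1$, already follows from an
$L^2$-gradient estimate with an arbitrary constant, and hence from a
Kato condition on the curvature. Under the original hypotheses we find
the best constant. For the Ricci flow on a closed manifold we replace
both hypotheses by a bound on the scalar curvature, with constants
independent of the dimension and of the entropy. Heat kernel bounds and
super log-Sobolev inequalities follow.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected manifold $M$ with complete metrics $g_t$,
$t\in[0,T[$, evolving by $\partial_tg_t=-2h_t$, and a time-dependent
weight $\phi_t$. Write $\rho_t$ for the distance of $g_t$ and put
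\begin{gather*}
L_t=\Delta_t-\nabla^t\phi_t,\qquad \mu_t=e^{-\phi_t}\mathrm{vol}_t,\qquad
\varrho_t=\partial_t\phi_t+\tr h_t,\\
\cR_t=\Ric_t+\Hess_t(\phi_t)-\tfrac12\partial_tg_t .
\end{gather*}
The adjoint of $L_t-\partial_t$ with respect to $\mu_t\otimes dt$ is
$L_t+\partial_t-\varrho_t$. If $X$ is the diffusion generated by $L_t$,
the corresponding conjugate heat equation is solved by
\[
P^\varrho_{s,t}f(x)=\E^{s,x}\Big[\exp\Big(-\int_s^t\varrho_r(X_r)\,dr\Big)f(X_t)\Big].
\]
We write $P_{s,t}$ when the potential is omitted. Our subject is the
following form of Wang's Harnack inequality \cite{W97}:
\begin{equation}\label{H}
(P^\varrho_{s,t}f)^p(x)\le e^{\cE}\,P^{p\varrho}_{s,t}f^p(y)
\qquad\text{for all measurable }f\ge0 .
\end{equation}
Here $p>1$, and the \emph{exponent} $\cE$ may depend on
$d=\rho_s(x,y)$ but not on $\dim M$. Since
$P^{p\varrho}_{s,t}\le\exp\big((p-1)\int_s^t\sup\varrho_r^-\,dr\big)P^\varrho_{s,t}$,
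one may also put $P^\varrho_{s,t}$ on the right.

Cheng and Thalmaier \cite[Theorem 4.1(i)]{CT} proved the inequality in
this latter form when $\varrho$ is bounded below and
\begin{equation}\label{old}
\cR_t\ge K(t),\qquad |\nabla\varrho_t|\le\kappa(t).
\end{equation}
Their exponent is $\frac{pd^2}{4(p-1)(t-s)}+\frac12p\kappa(t-s)d$ when
$K=0$ and $\kappa$ is constant. Along the Ricci flow with $\phi=0$ one
has $\cR=2\Ric$ and $\varrho=R$, the scalar curvature. So \eqref{old}
then asks for a lower Ricci bound and a bound on $\nabla R$.

We improve this theorem in two ways. First, for a general flow,
Theorem~\ref{main} gives \eqref{H} for \emph{every} $p>1$ as soon as
\[
|\nabla P_{a,b}F|^2\le G\,P_{a,b}|\nabla F|^2
\]
for \emph{some} constant $G$, and $\varrho$ is a Lipschitz function plus
a bounded one. A Kato condition on the negative part of $\cR$ is
enough. Under \eqref{old} the theorem yields the best possible exponent
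(Corollary~\ref{sharp}).

Second, along a Ricci flow on a closed manifold with $|R|\le\Lambda$,
Theorem~\ref{ricci} gives \eqref{H} with
\begin{equation}\label{ricciexp}
\cE=c_p\Big(\frac{d^2}{t-s}+\Lambda d^2+(\Lambda d^2)^{2/11}\Big),
\end{equation}
where $c_p$ depends on $p$ alone. Neither condition in \eqref{old} is
needed, and neither the dimension nor a noncollapsing constant enters.
The curvature hypothesis cannot simply be dropped
(Remark~\ref{hyp}). We do not claim that $c_p$ or the power $2/11$ is
optimal.

Harnack inequalities with curvature unbounded below were obtained by
Arnaudon, Thalmaier and Wang \cite{ATW1,ATW2} in terms of local
pointwise bounds. Kato conditions are known to give gradient estimates
\cite{BG}, and $L^2$-gradient estimates are known to give the
logarithmic Harnack inequality \cite{RW}. The approach of Altschuler
and Chewi \cite{AC} gives the logarithmic inequality under a
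$W_2$-Lipschitz condition, but uses a $W_\infty$-Lipschitz condition
for the inequality with a power. For equations with multiplicative
noise, Wang's coupling \cite{W11} requires $p$ to exceed a threshold.

For Ricci flows with bounded scalar curvature, Bamler and Zhang
\cite{BZ} proved Gaussian heat kernel bounds with constants depending
on the dimension and on Perelman's entropy. By a recent preprint
\cite{OA}, such flows can become singular in high dimensions, and the
Ricci tensor is then unbounded \cite{Se}.

Our first proof compares F\"ollmer's optimally controlled diffusion
\cite{Fo} with delayed copies of itself, and then uses the hole-filling
device of elliptic regularity \cite{Wi}. The second compares $P_{a,b}$
with the heat propagator on the reflected interval $[b,2b-a]$. It relies
on the inequalities of Hein and Naber \cite{HN} and on a commutator
estimate contained in the work of Flaim and Hupp \cite{FH}.

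Section~2 derives the gradient estimate from a Kato condition.
Section~3 treats general flows and Section~4 the Ricci flow.
Sections~5 and~6 weaken the curvature hypotheses in the heat kernel
estimate and the super log-Sobolev inequalities of \cite{CT}.

\section{Gradient estimate on evolving manifolds}

All data are smooth, and $X$ is assumed not to explode. Gradients and
distances are taken in the metric of the time slice on which a function
lives. Let $\cC_r$ be the set of smooth bounded functions with bounded
$g_r$-gradient. We say that \eqref{G} holds on $[s,t]$ if
\begin{equation}\label{G}\tag{G}
|\nabla P_{a,b}F|^2\le G\,P_{a,b}|\nabla F|^2,
\qquad s\le a\le b\le t,\quad F\in\cC_b,
\end{equation}
for a constant $G\ge1$. The next statement is an evolving version of a
known one, see \cite{BG}.

\begin{proposition}\label{kato}
Let $\cR_r\ge-k_r\,g_r$ for a continuous function $k\ge0$ on
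$[s,t]\times M$. Then \eqref{G} holds with
$G=\sup_{a,x}\E^{a,x}\exp\big(2\int_a^tk_r(X_r)\,dr\big)$, if this is
finite. In particular, if
$n_k=\sup_{a,x}\E^{a,x}\int_a^tk_r(X_r)\,dr<\frac12$, then \eqref{G}
holds with $G=(1-2n_k)^{-1}$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and a minimal $g_a$-geodesic $\gamma$ of length $d$ from
$x$ to $y$, lying in a relatively compact open set $U$. Divide $\gamma$
into $N$ equal parts and start diffusions $X^0,\dots,X^N$ at the
division points at time $a$. Couple $X^i$ to $X^{i-1}$ by parallel
displacement until the first time $\zeta$ at which one of the processes
leaves $U$, and let them run independently afterwards.

While neighbours are close enough, the second variation formula (see
\cite{ACT,Ch}) gives
\[
d\rho_r(X^{i-1}_r,X^i_r)\le\big(k_r(X^i_r)+\eps\big)\rho_r(X^{i-1}_r,X^i_r)\,dr .
\]
As $k$ is bounded on $U$, for large $N$ they stay that close until
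$\zeta\wedge b$. Up to that time,
\[
\rho_r(X^{i-1}_r,X^i_r)\le \frac dN\,e^{\eps(b-a)}Y_i,\qquad
Y_i=\exp\int_a^bk_u(X^i_u)\,du,\qquad \E Y_i^2\le G .
\]
The sum of these bounds has mean at most $de^{\eps(b-a)}\sqrt G$. Since
$X^0$ does not explode and the metrics are complete, $U$ can be chosen
so that $\mathbb P(\zeta\le b)\le\eps$ for all large $N$.

On $\{\zeta>b\}$ we have
$|F(X^i_b)-F(X^{i-1}_b)|\le\rho_b(X^{i-1}_b,X^i_b)(|\nabla F|(X^i_b)+\eps)$
for large $N$. Sum over $i$, use the Cauchy--Schwarz inequality, and
let $N\to\infty$ and then $\eps\to0$. This gives
\[
|P_{a,b}F(x)-P_{a,b}F(y)|\le\int_\gamma\big(G\,P_{a,b}|\nabla F|^2\big)^{1/2},
\]
which implies \eqref{G}. The last assertion is Khasminskii's lemma.
\end{proof}

\section{Dimension-free Harnack inequalities}

Except in Corollaries~\ref{sharp} and~\ref{perelman}, $\varrho$ is an
arbitrary smooth potential in this section, and $L_t-\Delta_t$ may be
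any smooth vector field. We shall use the following observation:
\begin{equation}\label{jensen}
\text{if \eqref{H} holds on $[s,b]$, it holds on $[s,t]$, $t\ge b$, with
the same exponent.}
\end{equation}
Indeed, apply it to $P^\varrho_{b,t}f$ and use Jensen's inequality
$(P^\varrho_{b,t}f)^p\le P^{p\varrho}_{b,t}f^p$. So the hypotheses below
are needed only on an initial subinterval.

Call a Lipschitz function $\ell\colon[s,t]\to[0,d]$ with $\ell(s)=d$ and
$\ell(t)=0$ a \emph{profile}.

\begin{theorem}\label{main}
Assume \eqref{G} on $[s,t]$. Let $\varrho=\varrho^1+\varrho^2$ with
smooth summands, where $|\nabla\varrho^1_r|\le\kappa(r)$ for a
continuous $\kappa$, and $\sup\varrho^2_r-\inf\varrho^2_r\le\omega$.
\begin{enumerate}
\item[(i)] For every $p>1$, \eqref{H} holds with
\[
\cE=c(p,G)\Big(\frac{d^2}{t-s}+\|\kappa\|_\infty^{1/2}d^{3/2}+\omega^{1/2}d\Big).
\]
\item[(ii)] If $p>G$ and $\omega=0$, then for every profile $\ell$,
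\eqref{H} holds with
\[
\cE=\int_s^t\Big(\frac{pG}{4(p-G)}\,\ell'^2+p\sqrt G\,\kappa\,\ell\Big)dr .
\]
\end{enumerate}
\end{theorem}

We begin with some reductions. By approximation we may take
$f\in\cC_t$ with $\inf f>0$. We may also take $\varrho$ bounded:
compose $\varrho^1$ with smooth $1$-Lipschitz truncations, and remove
them at the end, first the upper one (dominated convergence) and then
the lower one (monotone convergence).

By \eqref{G},
\[
P_{a,b}F^2-(P_{a,b}F)^2=2\int_a^bP_{a,r}|\nabla P_{r,b}F|^2\,dr
\ge\frac{2(b-a)}G|\nabla P_{a,b}F|^2 .
\]
Hence $|\nabla P_{a,b}F|\le\sqrt{G/(2(b-a))}\,\|F\|_\infty$ for bounded
continuous $F$. With Duhamel's formula this shows that, for $p\ge1$,
\[
v_r=\log P^\varrho_{r,t}f,\qquad w_r=\log P^{p\varrho}_{r,t}f^p
\]
are uniformly bounded and have uniformly bounded gradients. They solve
\[
(\partial_r+L_r)v=\varrho-|\nabla v|^2,\qquad
(\partial_r+L_r)w=p\varrho-|\nabla w|^2 .
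\]
Let $m_r$ be the law at time $r$ of the diffusion generated by
$L_r+2\nabla v_r$ and started from $x$ at time $s$. It does not explode,
by Girsanov's theorem. Put
\[
j(r)=m_r(|\nabla v_r|^2)^{1/2},\qquad H(b)=\int_s^bj^2\,dr,\qquad
\sigma(b)=d+2\int_s^bj\,dr .
\]
Note that $j$ and $H$ do not depend on $y$ or $p$.

\begin{lemma}\label{delay}
Let $p\ge1$ and $s<b\le t$. Let $\lambda$ be Lipschitz on $[s,b]$ with
$0\le\lambda\le\sigma$, $\lambda(s)=0$ and $\lambda(b)=\sigma(b)$. Then
\begin{equation}\label{key}
pv_s(x)-w_s(y)\le\int_s^b\Big(\frac G4\lambda'^2+p\sqrt G\,\kappa\,(\sigma-\lambda)+p\omega\Big)dr
-H(b)-(p-1)H(t).
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{equation}\label{ito}
\frac d{dr}m_r(U_r)=m_r\big((\partial_r+L_r)U_r+2\langle\nabla v_r,\nabla U_r\rangle\big)
\end{equation}
whenever $U$, $\nabla U$ and $(\partial_r+L_r)U$ are bounded. Taking
$U_u=P_{u,r}F$ with $F\in\cC_r$ and using \eqref{G}, we find
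\begin{equation}\label{speed}
\Big|\frac d{du}m_uP_{u,r}F\Big|\le2j(u)\big(G\,m_uP_{u,r}|\nabla F|^2\big)^{1/2}.
\end{equation}
Let $\gamma$ be a unit speed minimal $g_s$-geodesic from $y$ to $x$. For
$0\le\zeta\le\sigma(r)$ define probability measures
\[
\pi_{\zeta,r}=
\begin{cases}
\delta_{\gamma(\zeta)}P_{s,r}&\text{if }\zeta\le d,\\
m_uP_{u,r}&\text{if }\zeta=\sigma(u),\ s\le u\le r .
\end{cases}
\]
By \eqref{speed} the choice of $u$ does not matter. We have
$\pi_{\sigma(r),r}=m_r$, and by \eqref{G} and \eqref{speed},
\begin{equation}\label{lip}
|\pi_{\zeta_2,r}F-\pi_{\zeta_1,r}F|\le\int_{\zeta_1}^{\zeta_2}\big(G\,\pi_{\zeta,r}|\nabla F|^2\big)^{1/2}d\zeta,
\qquad \zeta_1\le\zeta_2,\quad F\in\cC_r .
\end{equation}
The function $E(\zeta,r)=\pi_{\zeta,r}(|\nabla w_r|^2)$ is bounded and
continuous, and
$\partial_r\big(\pi_{\zeta,r}(w_r)\big)=p\pi_{\zeta,r}(\varrho_r)-E$.
Vary first $r$ and then $\zeta$. We see that
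$\pi_{\lambda(r),r}(w_r)$ is Lipschitz in $r$ and that, almost
everywhere,
\begin{equation}\label{diff}
\frac d{dr}\pi_{\lambda(r),r}(w_r)\le|\lambda'|\sqrt{GE}-E+p\pi_{\lambda,r}(\varrho_r)
\le\frac G4\lambda'^2+p\pi_{\lambda,r}(\varrho_r).
\end{equation}
By \eqref{lip},
$\pi_{\lambda,r}(\varrho_r)\le m_r(\varrho_r)+\sqrt G\kappa(\sigma-\lambda)+\omega$.
Integrating over $[s,b]$ thus bounds $m_b(w_b)-w_s(y)$.

On $[b,t]$, \eqref{ito} gives
$\frac d{dr}m_r(w_r)\le j^2+p\,m_r(\varrho_r)$. Finally, \eqref{ito}
gives
\[
m_t(w_t)=p\,m_t(v_t)=pv_s(x)+pH(t)+p\int_s^tm_r(\varrho_r)\,dr .
\]
Combining the three relations proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (ii) take $b=t$ and $\lambda=\sigma-\ell$ in \eqref{key}, and use
\[
\frac G4(2j-\ell')^2\le pj^2+\frac{pG}{4(p-G)}\ell'^2 .
\]

For (i) let $s=0$ and replace $\kappa$ by its maximum. We first show
that $H$ cannot concentrate near time $0$. Apply \eqref{key} with $p=1$
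and $y=x$, so that its left side vanishes. Let $\eps=1/(8G)$ and
$\lambda=\sigma\circ\vartheta$, where $\vartheta$ is piecewise affine
with $\vartheta(0)=0$, $\vartheta(b/2)=\eps b$ and $\vartheta(b)=b$.
Then $\vartheta(r)\le r$ and $\sigma-\lambda\le2\sqrt{bH(b)}$. Hence
\begin{align*}
H(b)&\le2G\eps H(\eps b)+2G\big(H(b)-H(\eps b)\big)+2\sqrt G\kappa b\sqrt{bH(b)}+\omega b\\
&\le\tfrac12H(b)+2G\big(H(b)-H(\eps b)\big)+4G\kappa^2b^3+\omega b .
\end{align*}
Thus $H(\eps b)\le(1-\frac1{4G})H(b)+2\kappa^2b^3+\omega b$, and by
iteration
\begin{equation}\label{hole}
H(\eps^Nt)\le\Big(1-\frac1{4G}\Big)^NH(t)+4\kappa^2t^3+2\omega t .
\end{equation}

Now let $p>1$ and $y$ be arbitrary. Choose $N=N(p,G)$ with
$(2G-1)(1-\frac1{4G})^N\le p-1$. Apply \eqref{key} with $b=\eps^Nt$ and
$\lambda(r)=\sigma(r)-d(1-r/b)$. Since
$\frac14\lambda'^2\le2j^2+d^2/(2b^2)$, we get
\[
pv_0(x)-w_0(y)\le(2G-1)H(b)-(p-1)H(t)+\frac{Gd^2}{2b}+p\sqrt G\kappa db+p\omega b .
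\]
By \eqref{hole} this is at most $c(p,G)(d^2/t+\kappa^2t^3+\omega t)$.
By \eqref{jensen}, $t$ may be replaced in this bound by any
$\theta\in{]0,t]}$. Take
$\theta=\min\{t,(d/\kappa)^{1/2},d/\sqrt\omega\}$. If $d=0$, the claim
is Jensen's inequality.
\end{proof}

We return to the geometric potential
$\varrho=\partial_t\phi+\tr h$.

\begin{corollary}\label{sharp}
Assume \eqref{old} with $K$ smooth and $\kappa$ continuous, and put
$\beta(r)=\int_s^rK$. For every $p>1$, \eqref{H} holds with
\[
\cE=\inf_{\ell}\int_s^t\Big(\frac{p}{4(p-1)}e^{-2\beta}\ell'^2+p\,e^{-\beta}\kappa\,\ell\Big)dr,
\]
the infimum being over all profiles. For any given $p,d,s,t,K,\kappa$,
no smaller exponent is valid for all flows satisfying \eqref{old}.
\end{corollary}

The exponent of \cite{CT} corresponds to the profile
$\ell(r)=d\int_r^te^{2\beta}\big/\int_s^te^{2\beta}$. If $K=0$, $\kappa$
is constant and $d\le(p-1)\kappa(t-s)^2$, the optimal value is
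$\frac23p\sqrt{\kappa/(p-1)}\,d^{3/2}$, which does not grow with $t-s$.

\begin{proof}
Pass to the metrics $e^{2\beta}g$ and the time $\int_s^re^{2\beta}$.
This replaces $\cR$ by $\cR-Kg$, the potential by
$e^{-2\beta}\varrho$, and $\kappa$ by $e^{-3\beta}\kappa$. So we may
assume $K=0$. Then $G=1$, and the inequality is
Theorem~\ref{main}(ii).

For optimality take the Euclidean line and $\phi_r(z)=-B(r)z$ with
$0\le B'\le\kappa$. Then $\cR=0$ and $\varrho_r(z)=-B'(r)z$. (In the
original variables the geometric potential differs from this one by a
function of time, which cancels in \eqref{H}.) Let $f(z)=e^{\xi_0z}$,
$\xi(r)=\xi_0+B(t)-B(r)$ and $x-y=d$. A Gaussian computation gives
\begin{equation}\label{gauss}
\log\frac{(P^\varrho_{s,t}f)^p(x)}{P^{p\varrho}_{s,t}f^p(y)}
=p\,\xi(s)d-p(p-1)\int_s^t\xi^2\,dr .
\end{equation}
By smooth approximation we may allow $B'=\kappa1_{[s,u]}$. Choose
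$u\in[s,t]$ and $\xi_0\ge0$, with $\xi_0=0$ if $u<t$, such that
$2(p-1)\int_s^t\xi=d$. This is possible by the intermediate value
theorem. Then $\ell(r)=2(p-1)\int_r^t\xi$ is a profile with
$B'\ell=\kappa\ell$, and
\[
\xi(s)d=-\int_s^t(\xi\ell)'\,dr=\int_s^t\big(\kappa\ell+2(p-1)\xi^2\big)dr .
\]
So \eqref{gauss} equals
$\int_s^t\big(\frac p{4(p-1)}\ell'^2+p\kappa\ell\big)dr\ge\cE$.
\end{proof}

Consider next Perelman's modified Ricci flow
\begin{equation}\label{mod}
\partial_tg=-2(\Ric+\Hess\phi),\qquad\partial_t\phi=-\Delta\phi-R ,
\end{equation}
for which $\varrho=0$. Here a scalar condition replaces the bound on
$\cR$.

\begin{corollary}\label{perelman}
Let $(g,\phi)$ solve \eqref{mod}, and suppose that
$S=R+2\Delta\phi-|\nabla\phi|^2$ has oscillation at most $\Lambda$ on
$[s,t]\times M$. Then for every $p>1$, \eqref{H} holds with
$\cE=c_p\big(\frac1{t-s}+\Lambda\big)d^2$.
\end{corollary}

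\begin{proof}
We have $\cR=2(\Ric+\Hess\phi)$. The pointwise form of Perelman's
monotonicity formula \cite{Pe} is
$(\partial_t+L_t)S=2|\Ric+\Hess\phi|^2$. By It\^o's formula and
localization, $k=|\cR|$ satisfies
$\E^{a,x}\int_a^bk^2\,dr\le2\Lambda$. Hence $n_k\le\frac14$ on
intervals of length at most $1/(32\Lambda)$. Apply
Proposition~\ref{kato}, Theorem~\ref{main}(i) and \eqref{jensen}.
\end{proof}

\begin{remark}
Let $dX=\Sigma(X)\,dB+b(X)\,dt$ on $\mathbb R^n$ have smooth
coefficients, with $\Sigma\Sigma^*$ bounded and uniformly elliptic and
\[
\|\Sigma(x)-\Sigma(y)\|_{\rm HS}^2+2\langle b(x)-b(y),x-y\rangle\le K|x-y|^2 .
\]
Synchronous coupling gives \eqref{G} on bounded intervals, for the
metric $2(\Sigma\Sigma^*)^{-1}$. For such equations
Theorem~\ref{main}(i) removes the lower threshold on $p$ in
\cite[Theorem 1.1(2)]{W11}.
\end{remark}

\section{Ricci flow with bounded scalar curvature}

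In this section $M$ is closed, $\partial_tg=-2\Ric$ and $\phi=0$. Thus
$L_t=\Delta_t$ and $\varrho=R$.

\begin{theorem}\label{ricci}
If $|R|\le\Lambda$ on $[s,t]\times M$, then for every $p>1$ the
inequality \eqref{H} holds with the exponent \eqref{ricciexp}, where
$c_p$ depends only on $p$.
\end{theorem}

\begin{remark}\label{hyp}
Some curvature hypothesis is necessary. On a closed hyperbolic surface
$(M,g)$ of large diameter take $g_r=(\eps+2r)g$, and let $x,y$ be at
$g$-distance $\eps^{-1/4}$. The potential is constant in space, and
$P_{0,1}$ is the heat semigroup of $g$ at time
$\frac12\log(1+2/\eps)$. As $\eps\to0$ we have $\rho_0(x,y)\to0$, while
$\delta_xP_{0,1}$ and $\delta_yP_{0,1}$ become mutually singular.
\end{remark}

Below, $\Lambda>0$, all times lie in $[s,t]$, and $C$ denotes universal
constants. We fix a sufficiently small universal $c_0>0$, and call
$(a,\tau)$ \emph{admissible} if $a+2\tau\le t$ and
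$\Lambda\tau\le c_0$. We write
\[
\eta=\eta(\tau)=(\Lambda\tau)^{1/9},\qquad
Q_\theta F(z)=\inf_{z'}\{F(z')+\theta\rho^2(z,z')\},
\]
where $\rho$ is the distance on the time slice of $F$.

\subsection{The reflected kernel}

For $r\le u$ let $A_{r,u}F$ be the value at time $u$ of the solution of
the heat equation $\partial_uU=\Delta_uU$ with $U_r=F$. Then $A_{r,u}$
is a Markov kernel, and $\partial_rA_{r,u}F=-A_{r,u}\Delta_rF$. Along
any Ricci flow,
\begin{gather*}
(\partial_u-\Delta)|\nabla U|^2=-2|\nabla^2U|^2,\qquad
(\partial_u-\Delta)R=2|\Ric|^2,\\
(\partial_u-\Delta)\Delta U=2\langle\Ric,\nabla^2U\rangle .
\end{gather*}
Let $\nu=\delta_xA_{r,u}$ and $\tau=u-r$. The first identity shows that
the integrand in $\Var_\nu F=2\int_r^uA_{q,u}|\nabla U_q|^2(x)\,dq$ is
nonincreasing in $q$. Hence
\begin{equation}\label{poinc}
2\tau|\nabla A_{r,u}F|^2(x)\le\Var_\nu F\le2\tau\,\nu(|\nabla F|^2).
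\end{equation}
Hein and Naber \cite{HN} proved that
$\nu(F^2\log F^2)\le4\tau\,\nu(|\nabla F|^2)$ if $\nu(F^2)=1$. By
\cite{BGL}, this implies for continuous $F$ that
\begin{equation}\label{talnu}
\nu\big(\exp Q_{1/(4\tau)}F\big)\le\exp\nu(F).
\end{equation}
In particular $\log\nu(e^{\lambda F})\le\lambda\nu(F)+\lambda^2\tau$ for
$1$-Lipschitz $F$.

The three identities, Duhamel's formula and the Cauchy--Schwarz
inequality give the commutator estimate (compare \cite{BZ,FH})
\begin{equation}\label{comm}
\begin{aligned}
|\Delta_uA_{r,u}F-A_{r,u}\Delta_rF|
&=\Big|2\int_r^uA_{q,u}\langle\Ric,\nabla^2U_q\rangle\,dq\Big|\\
&\le\big(R_u-A_{r,u}R_r\big)^{1/2}\big(A_{r,u}|\nabla F|^2\big)^{1/2}
\le\big(2\Lambda A_{r,u}|\nabla F|^2\big)^{1/2}.
\end{aligned}
\end{equation}
The \emph{reflected kernel} is
\[
\tP_{a,b}=A_{b,\,2b-a}.
\]
We write $\Ent(\cdot\,|\,\cdot)$ for relative entropy.

\begin{lemma}\label{entropy}
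Let $r_0\le u_0$ and $r_1\le u_1$, with
$\theta_1=(u_1-r_1)-(u_0-r_0)>0$. There is a Markov kernel $\mathsf K$
such that for all $x$,
\[
\Ent\big(\delta_xA_{r_1,u_1}\,\big|\,\delta_xA_{r_0,u_0}\mathsf K\big)
\le\frac{\Lambda(u_1-u_0)^2}{2\theta_1}.
\]
In particular,
$\Ent(\delta_x\tP_{a,b}\,|\,\delta_xP_{a,b})\le2\Lambda(b-a)$.
\end{lemma}

\begin{proof}
Let $(r,u)$ move affinely from $(r_0,u_0)$ to $(r_1,u_1)$ as $\theta$
runs through $[0,\theta_1]$, so that $u'-r'=1$. Solve
$\partial_\theta F+\Delta_{r(\theta)}F=0$ backwards from a smooth
$F_{\theta_1}>0$, and define $\mathsf K$ by
$F_0=\mathsf KF_{\theta_1}$. With $w=\log F_\theta$ and
$E=A_{r,u}|\nabla w|^2$, \eqref{comm} gives
\begin{equation}\label{evol}
\begin{aligned}
\frac d{d\theta}A_{r,u}w
&=A_{r,u}(\partial_\theta w+\Delta_rw)+u'(\Delta_uA_{r,u}w-A_{r,u}\Delta_rw)\\
&\le-E+|u'|\sqrt{2\Lambda E}.
\end{aligned}
\end{equation}
The right side is at most $\Lambda u'^2/2$. Integrate, and use Jensen's
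inequality and the variational formula for the entropy. For the last
assertion take $r_0=u_0=a$, $r_1=b$ and $u_1=2b-a$; then
$\mathsf K=P_{a,b}$.
\end{proof}

For probability measures $\pi,\pi'$ with mean
$\bar\pi=\frac12(\pi+\pi')$ let
\[
D(\pi,\pi')=\Big\|\frac{d(\pi-\pi')}{d\bar\pi}\Big\|_{L^2(\bar\pi)}
=\sup\{\pi F-\pi'F:\Var_{\bar\pi}F\le1\}.
\]
Up to a constant factor this is Le Cam's distance \cite{LC}. It is a
metric, and Markov kernels do not increase it. Comparison with the
Hellinger distance gives $D\le2\sqrt{\Ent(\pi|\pi')}$, and the mass of
$(\pi-\pi')^+$ is at most $D/2$. We have
\[
\Var_{\bar\pi}F=\tfrac12(\Var_\pi F+\Var_{\pi'}F)+\tfrac14(\pi F-\pi'F)^2 .
\]
Hence, if $D\le1$,
\begin{equation}\label{Dvar}
|\pi F-\pi'F|\le(1+D^2)D\,\big(\tfrac12\Var_\pi F+\tfrac12\Var_{\pi'}F\big)^{1/2}.
\end{equation}
Conversely, if \eqref{Dvar} holds for all $F$ with a constant $c$ in
place of $(1+D^2)D$, then $D\le c$. Lemma~\ref{entropy} and the
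Cauchy--Schwarz inequality give, for $F\ge0$ and $b=a+\tau$,
\begin{equation}\label{transfer}
P_{a,b}F\le\tP_{a,b}F+C(\Lambda\tau)^{1/4}(P_{a,b}F^2)^{1/2}.
\end{equation}

\subsection{Gradient and log-Harnack estimates}

The bound \eqref{poinc} controls $\tP_{a,b}F$ in the metric at time
$2b-a$. The next lemma controls it in the metric at time $a$, above a
small scale.

\begin{lemma}\label{coarse}
Let $(a,\tau)$ be admissible, $b=a+\tau$ and $\tP=\tP_{a,b}$. If
$\rho_a(x,y)\le\eta\sqrt\tau$, then
\[
|\tP F(x)-\tP F(y)|\le(1+C\eta^2)\,\eta\sqrt\tau\,
\big(\tfrac12\tP|\nabla F|^2(x)+\tfrac12\tP|\nabla F|^2(y)\big)^{1/2}.
\]
Consequently, if $F$ is $1$-Lipschitz for $g_b$, there is a function
$\chi$, $(1+C\eta^2)$-Lipschitz for $g_a$, with
$\chi\le\tP F\le\chi+2\eta\sqrt\tau$.
\end{lemma}

\begin{proof}
For $k\ge0$ put
\[
\tau_k=3^{-k}\tau,\qquad\sigma_k=2^{-k}\eta\sqrt\tau,\qquad
\alpha_k=\frac{\sigma_k}{\sqrt{2\tau_k}},\qquad\eps_k=(\Lambda\tau_k)^{1/3}.
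\]
The sequences $\alpha_k^2$, $\eps_k$ and $\eps_k/\alpha_k$ decrease
geometrically, the last with ratio $2\cdot3^{-5/6}<1$. Their sums are
at most $C\eta^2$. Let $\nu_k^z=\delta_z\tP_{a,a+\tau_k}$ and
\[
\Theta_k=\alpha_k^{-1}\sup\{D(\nu_k^x,\nu_k^y):\rho_a(x,y)\le\sigma_k\}.
\]
By the first inequality in \eqref{poinc}, the map $z\mapsto\nu_k^z$ has
$D$-speed at most $(2\tau_k)^{-1/2}$ with respect to $g_{a+2\tau_k}$.
These metrics converge uniformly to $g_a$, so
$\limsup_k\Theta_k\le1$.

Suppose that $k\ge1$, $\Theta_k\le2$ and $\rho_a(x,y)\le\sigma_k$. We
pass to level $k-1$ in two steps. First we move the kernel forward in
time. Let $u=a+6\tau_k$, $\hat\tau=(1+\eps_k)\tau_k$ and
$\hat\nu^z=\delta_zA_{u-\hat\tau,u}$. Lemma~\ref{entropy} gives a kernel
$\mathsf K$ with
$\Ent(\hat\nu^z|\nu^z_k\mathsf K)\le8\Lambda\tau_k/\eps_k=8\eps_k^2$ for
all $z$. Hence
\[
\hat D:=D(\hat\nu^x,\hat\nu^y)\le\Theta_k\alpha_k+12\eps_k\le3\alpha_k .
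\]

Second, we lengthen it. Note that
$\nu^z_{k-1}=\delta_zA_{u-3\tau_k,u}$. Given $F$, let
$U=A_{u-3\tau_k,u-\hat\tau}F$, so that
$\nu_{k-1}^z(F)=\hat\nu^z(U)$. Both halves of \eqref{poinc} give
\[
\Var_{\nu^z_{k-1}}F\ge\Var_{\hat\nu^z}U+2(3\tau_k-\hat\tau)\hat\nu^z(|\nabla U|^2)
\ge\frac{3\tau_k}{\hat\tau}\Var_{\hat\nu^z}U .
\]
By \eqref{Dvar} and its converse,
\[
D(\nu_{k-1}^x,\nu_{k-1}^y)\le\sqrt{(1+\eps_k)/3}\;(1+\hat D^2)\hat D .
\]

Two points at distance at most $\sigma_{k-1}=2\sigma_k$ have a midpoint,
and $\alpha_{k-1}=2\alpha_k/\sqrt3$. The triangle inequality therefore
gives
\[
\Theta_{k-1}\le(1+\eps_k)(1+9\alpha_k^2)\big(\Theta_k+12\eps_k/\alpha_k\big).
\]
For small $c_0$, downward induction from large $k$ keeps
$\Theta_k\le2$ and yields $\Theta_0\le1+C\eta^2$. As
$\alpha_0=\eta/\sqrt2$, the first claim follows from \eqref{Dvar} and
\eqref{poinc}.

For $1$-Lipschitz $F$, subdividing a geodesic gives
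\[
|\tP F(x)-\tP F(y)|\le(1+C\eta^2)\big(\rho_a(x,y)+\eta\sqrt\tau\big)
\]
for all $x,y$. Take
$\chi=\inf_y\{\tP F(y)+(1+C\eta^2)\rho_a(\cdot,y)\}$.
\end{proof}

\begin{lemma}\label{logH}
There is a universal $C_1\ge1$ such that, for admissible $(a,\tau)$,
$b=a+\tau$ and smooth $F>0$,
\[
\tP_{a,b}\log F(x)\le\log P_{a,b}F(y)+C_1\Big(\frac{\rho_a(x,y)^2}\tau+\eta^2\Big).
\]
\end{lemma}

\begin{proof}
Let $w_r=\log P_{r,b}F$, $W_z(r)=\tP_{a,r}w_r(z)$ and
$E_z(r)=\tP_{a,r}|\nabla w_r|^2(z)$. By \eqref{evol} with $u'=2$,
\[
W_z'\le4\Lambda-\tfrac12E_z .
\]
In particular $W_y(a+\tau/2)\le w_a(y)+2\Lambda\tau$.

Join $y=z_0$ to $x=z_N$ by $N\le1+2\rho_a(x,y)/(\eta\sqrt\tau)$ steps of
$g_a$-length at most $\eta\sqrt\tau/2$. For $r\in[a+\tau/2,b]$,
Lemma~\ref{coarse} gives
\[
|W_{z_i}-W_{z_{i-1}}|\le2\eta\sqrt\tau\,(E_{z_{i-1}}+E_{z_i})^{1/2}.
\]
Divide $[a+\tau/2,b]$ into $N$ equal intervals. On the $i$-th, let
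$\vartheta$ increase affinely from $0$ to $\pi/2$, and put
\[
\Phi=W_{z_{i-1}}\cos^2\vartheta+W_{z_i}\sin^2\vartheta,\qquad
E=E_{z_{i-1}}\cos^2\vartheta+E_{z_i}\sin^2\vartheta .
\]
Then $\Phi$ is continuous on $[a+\tau/2,b]$ and
$E\ge(E_{z_{i-1}}+E_{z_i})\sin^2\vartheta\cos^2\vartheta$. So
\[
\Phi'\le4\Lambda-\tfrac12E+4\vartheta'\eta\sqrt{\tau E}\le4\Lambda+8\vartheta'^2\eta^2\tau,
\qquad\vartheta'=\pi N/\tau .
\]
Integration gives $W_x(b)\le w_a(y)+4\Lambda\tau+CN^2\eta^2$, which is
the claim.
\end{proof}

\subsection{Concentration}

Lemma~\ref{entropy} says nothing about the tails of $P_{a,b}$. We
control them by induction on the scale.

\begin{lemma}\label{conc}
Let $(a,\tau)$ be admissible, $b=a+\tau$, and let $F$ be $1$-Lipschitz
for $g_b$. Then
\begin{equation}\label{laplace}
\log P_{a,b}e^{\lambda F}\le\lambda\tP_{a,b}F+4\lambda^2\tau,
\qquad\lambda\ge\tau^{-1/2}.
\end{equation}
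\end{lemma}

\begin{proof}
Let $\Gamma(\tau)$ be the least number $\ge2$ that can replace $4$ in
\eqref{laplace} for all such $a$, $F$ and $\lambda$.

Suppose first that $\tau$ is very small, depending on the flow. Since
$\Ric$ is bounded on $[s,t]\times M$, the functions $P_{r,b}F$,
$a\le r\le b$, are $\sqrt{3/2}$-Lipschitz. The martingale
$P_{r,b}F(X_r)$ then has quadratic variation at most $3\tau$. So
$\Var_{\delta_xP_{a,b}}F\le3\tau$ and
$\log P_{a,b}e^{\lambda F}\le\lambda P_{a,b}F+\frac32\lambda^2\tau$. By
Lemma~\ref{entropy} and \eqref{Dvar},
$|P_{a,b}F-\tP_{a,b}F|\le C\sqrt\Lambda\,\tau\le\frac12\sqrt\tau$.
Hence $\Gamma(\tau)=2$.

We next show that $\Gamma(\tau)\le3$ implies
$\Gamma(2\tau)\le(1+C\eta)\Gamma(\tau)$. This proves the lemma for
small $c_0$, because $\sum_k\eta(2^{-k}\tau)\le C\eta(\tau)$.

Let $(a,2\tau)$ be admissible, $b=a+\tau$, $c=a+2\tau$, and let $F$ be
$1$-Lipschitz for $g_c$. Let $\chi$ be the function that
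Lemma~\ref{coarse} attaches to $\tP_{b,c}F$. For
$\lambda\ge\tau^{-1/2}$, apply the definition of $\Gamma(\tau)$ on
$[b,c]$ and then on $[a,b]$:
\begin{equation}\label{twosteps}
\log P_{a,c}e^{\lambda F}\le\lambda\tP_{a,b}\tP_{b,c}F
+2\lambda\eta\sqrt\tau+(2+C\eta^2)\Gamma(\tau)\lambda^2\tau .
\end{equation}
Put $\pi=\delta_x\tP_{a,b}\tP_{b,c}$ and $\pi'=\delta_x\tP_{a,c}$. By
Lemma~\ref{entropy} and the convexity of relative entropy, both are
within $D$-distance $C\sqrt{\Lambda\tau}$ of $\delta_xP_{a,c}$. By
\eqref{poinc} and the properties of $\chi$,
\[
\Var_{\pi'}F\le4\tau,\qquad
\Var_\pi F\le2\tau+\Var_{\delta_x\tP_{a,b}}(\tP_{b,c}F)\le C\tau .
\]
So \eqref{Dvar} gives $|\pi F-\pi'F|\le C\eta\sqrt\tau$. As
$\lambda\sqrt\tau\le\lambda^2\tau$, \eqref{twosteps} becomes
\begin{equation}\label{large}
\log P_{a,c}e^{\lambda F}\le\lambda\tP_{a,c}F+(1+C\eta)\Gamma(\tau)\cdot2\lambda^2\tau,
\qquad\lambda\ge\tau^{-1/2}.
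\end{equation}

There remains the range $\xi:=2\lambda^2\tau\in[1,2[$. Normalize
$\tP_{a,c}F(x)=0$. Then \eqref{large} applies to $2\lambda$ and gives
$P_{a,c}e^{2\lambda F}(x)\le C$. By \eqref{transfer} and
\eqref{talnu},
\[
P_{a,c}e^{\lambda F}(x)\le e^{\xi}+C(\Lambda\tau)^{1/4}\le e^{2\xi}
\]
for small $c_0$. This is the required bound, with constant
$2\le\Gamma(\tau)$.
\end{proof}

\begin{lemma}\label{tal}
For admissible $(a,\tau)$, $b=a+\tau$ and continuous $F$,
\[
\log P_{a,b}\exp\big(Q_{1/(48\tau)}F\big)\le\tP_{a,b}F+C\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu=\delta_xP_{a,b}$, $\nu=\delta_x\tP_{a,b}$ and
$U=Q_{1/(48\tau)}F$. Normalize $\nu(F)=0$. Fix $m>0$ such that
$Z=\{U\ge m\}$ is nonempty, and put $\rho_Z=\rho_b(\cdot,Z)$ and
$\zeta=\nu(\rho_Z)/\sqrt\tau$.

By the definition of $U$ we have $F\ge m-\rho_Z^2/(48\tau)$. Integrating
and using \eqref{poinc} gives $\zeta^2\ge48m-2$. If $\zeta\ge8$, then
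\eqref{laplace} for $-\rho_Z$ with $\lambda=\zeta/(8\sqrt\tau)$ gives
$\mu(Z)\le e^{-\zeta^2/16}$. So in all cases
\[
\mu(Z)\le e^{4-\zeta^2/16}\le e^{5-3m}.
\]
Hence $\mu(e^{2U})\le C$. Now \eqref{transfer} and \eqref{talnu} give
$\mu(e^U)\le1+C(\Lambda\tau)^{1/4}\le1+C\eta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ricci}}

Let $[a,b]\subset[s,t]$ have length $\tau\le c_0/\Lambda$. Put
$p_0=96C_1$. For smooth $f>0$ let $v_r=\log P_{r,b}f$ and
$w_r=\log P_{r,b}f^{p_0}$.

\smallskip\noindent\emph{Step 1: the power $p_0$.}
Let $t_k=b-2^{-k}\tau$ and $\tau_k=t_{k+1}-t_k$. Each pair
$(t_k,\tau_k)$ is admissible. We claim that
\begin{equation}\label{chain}
p_0v_{t_k}\le Q_{C_1/\tau_k}w_{t_k}+K_k,\qquad K_k=C\sum_{i\ge k}\eta(\tau_i)^2 .
\end{equation}
For large $k$ this holds even with $K_k=0$. Indeed, $\Ric$ is bounded,
so \eqref{G} holds on $[t_k,b]$ with $G\le2$, and
Theorem~\ref{main}(ii) applies with zero potential and an affine
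profile.

If \eqref{chain} holds for $k+1$, then by the choice of $p_0$,
\[
v_{t_{k+1}}\le Q_{1/(48\tau_k)}(w_{t_{k+1}}/p_0)+K_{k+1}/p_0 .
\]
Lemma~\ref{tal} gives
\[
p_0v_{t_k}(x)\le\tP_{t_k,t_{k+1}}w_{t_{k+1}}(x)+K_{k+1}+C\eta(\tau_k)^2 ,
\]
and Lemma~\ref{logH} then gives \eqref{chain} for $k$. For $k=0$ we
obtain
\begin{equation}\label{pzero}
(P_{a,b}f)^{p_0}(x)\le P_{a,b}f^{p_0}(y)\,
\exp\Big(\frac{2C_1\rho_a(x,y)^2}\tau+C\eta^2\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: every power.}
Let $\eps=1/(384C_1)$ and $a_i=a+\eps^i\tau$. Applied on $[a_1,b]$,
\eqref{pzero} gives
\[
2p_0v_{a_1}\le Q_{8C_1/\tau}(2w_{a_1})+C\eta^2
=Q_{1/(48\eps\tau)}(2w_{a_1})+C\eta^2 .
\]
Use Lemma~\ref{tal} on $[a,a_1]$, and then Lemma~\ref{logH} with $x=y$:
\[
\log P_{a,a_1}e^{2p_0v_{a_1}}(y)\le2w_a(y)+C\eta^2 .
\]
Write $\pi_i=\delta_yP_{a,a_i}$. We have shown that $P_{a_1,b}$ maps
$L^{p_0}(\pi_0)$ into $L^{2p_0}(\pi_1)$ with norm at most
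$e^{C\eta^2}$. It is also a contraction from $L^1(\pi_0)$ to
$L^1(\pi_1)$. By the Riesz--Thorin theorem, for $1<p\le p_0$ it maps
$L^p(\pi_0)$ into $L^{p^+}(\pi_1)$ with norm at most $e^{C\eta^2}$,
where
\[
1-\frac1{p^+}=\frac{2p_0-1}{2p_0-2}\Big(1-\frac1p\Big).
\]
Repeat the argument on $[a,a_1]$, $[a,a_2]$, and so on. After $N=N(p)$
steps the power is at least $p_0$, so that
\[
\|P_{a_N,b}f\|_{L^{p_0}(\pi_N)}\le e^{CN\eta^2}\|f\|_{L^p(\pi_0)} .
\]
For $p\ge p_0$ this holds with $N=0$. Combining it with \eqref{pzero}
on $[a,a_N]$ gives, for every $p>1$,
\begin{equation}\label{allp}
(P_{a,b}f)^p(x)\le P_{a,b}f^p(y)\,
\exp\Big(c_p\Big(\frac{\rho_a(x,y)^2}\tau+\eta^2\Big)\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: the potential.}
Take $a=s$. Since $|R|\le\Lambda$, inserting the potentials in
\eqref{allp} costs a factor $e^{2p\Lambda\tau}\le e^{2p\eta^2}$. By
\eqref{jensen}, \eqref{H} holds with exponent
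$c_p\big(d^2/\tau+(\Lambda\tau)^{2/9}\big)$ for every
$\tau\le\min\{t-s,c_0/\Lambda\}$. For $d>0$ choose
\[
\tau=\min\big\{t-s,\ c_0/\Lambda,\ (\Lambda d^2)^{9/11}/\Lambda\big\}.
\]
This gives \eqref{ricciexp}. For $d=0$ use Jensen's inequality. \qed

\section{Heat kernel estimate}

Let $\varrho=\partial_t\phi+\tr h$, and let $q(s,x;t,y)$ be the density
of $\delta_xP^\varrho_{s,t}$ with respect to $\mu_t$. By duality,
\[
\bar P_{r,t}F(y)=\int q(r,z;t,y)F(z)\,\mu_r(dz)
\]
is the transition operator of the \emph{reversed diffusion}, generated
by $L_{t-\cdot}$. If this diffusion does not explode, then
$\mu_sP^\varrho_{s,t}=\mu_t$.

The estimate of \cite[Theorem 5.2]{CT} uses two pointwise curvature
bounds and a bound on $\nabla\varrho$. Its proof, which we follow, now
gives the next result.

\begin{theorem}
Let $|\varrho|\le\Lambda$ on $[s,t]\times M$ and $\tau=t-s$. Assume
either that
\begin{enumerate}
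\item[(a)] the reversed diffusion does not explode, and \eqref{G} holds
for both diffusions; or that
\item[(b)] $(g_r)$ is a Ricci flow on a closed manifold and $\phi=0$.
\end{enumerate}
Then
\[
q(s,x;t,y)\le\frac{e^{c(1+\Lambda\tau)}}
{\sqrt{\mu_s(B_s(x,\sqrt\tau))\,\mu_t(B_t(y,\sqrt\tau))}},
\]
where $c=c(G)$ in case {\rm(a)} and $c$ is universal in case {\rm(b)}.
\end{theorem}

\begin{proof}
Let $r=(s+t)/2$. Theorem~\ref{main} or Theorem~\ref{ricci} gives
\[
(P^\varrho_{s,r}f)^2(x)\le e^{c(1+\Lambda\tau)}P^\varrho_{s,r}f^2(x'),
\qquad x'\in B_s(x,\sqrt\tau).
\]
Integrate in $x'$, use $\mu_s(P^\varrho_{s,r}f^2)=\mu_r(f^2)$, and take
the supremum over $\mu_r(f^2)\le1$. This gives
\[
\|q(s,x;r,\cdot)\|^2_{L^2(\mu_r)}\le e^{c(1+\Lambda\tau)}\big/\mu_s(B_s(x,\sqrt\tau)).
\]
Theorem~\ref{main} applies to $\bar P_{r,t}$ as well. In case (b) the
reversed flow has $\cR=0$, so $G=1$. Since
$\mu_t(\bar P_{r,t}f^2)\le e^{\Lambda\tau}\mu_r(f^2)$, we get the
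corresponding bound for $q(r,\cdot\,;t,y)$. Conclude with the semigroup
property and the Cauchy--Schwarz inequality.
\end{proof}

\section{Super log-Sobolev inequalities}

The following inequalities are obtained in
\cite[Theorems 6.1 and 6.4]{CT} under \eqref{old}. We need only a Kato
condition with a rate, and no bound on $\nabla\varrho$.

\begin{theorem}
Let $t>0$. Suppose that $\varrho$ is bounded on $[0,t]\times M$ and that
the reversed diffusion does not explode. Suppose that $\cR\ge-k$, where
$k\ge0$ is continuous and, for some $c,\alpha>0$,
\[
\sup_x\E^{a,x}\int_a^bk_r(X_r)\,dr\le c\,(b-a)^\alpha,\qquad0\le a\le b\le t .
\]
Suppose finally that $\mu_s\big(e^{\lambda\rho_s(o,\cdot)^2}\big)<\infty$
for a point $o$ and all $\lambda>0$, $s<t$. Then for each $r>0$ there is
$\beta(r)<\infty$ such that
\[
\mu_t(f^2\log f^2)\le r\,\mu_t(|\nabla f|^2)+\beta(r),
\qquad f\in C_0^\infty(M),\quad\mu_t(f^2)=1 .
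\]
\end{theorem}

\begin{proof}
By Proposition~\ref{kato}, \eqref{G} holds on short intervals $I$ with
$G_I=1+C|I|^\alpha$. Let $I_n=[t-2^{-n}(t-s),t]$, and take $s$ so close
to $t$ that $\sum_{n\ge0}\sqrt{G_{I_n}-1}\le\frac14$. We first prove,
for $P=P_{s,t}$, that
\begin{equation}\label{localLSI}
P(f^2\log f^2)-Pf^2\log Pf^2\le16(t-s)\,P|\nabla f|^2 .
\end{equation}

Use the notation of Lemma~\ref{delay} with zero potential, $p=1$, $y=x$
and terminal function $F=f^2+\eps$. Then $m_t=F\,\delta_xP/PF(x)$, so
\[
H(t)=\frac{P(F\log F)}{PF}-\log PF,\qquad
j(t)^2\le\frac{4P|\nabla f|^2}{PF}.
\]
Let $I=I_n$. Integrating \eqref{diff} over $I$ gives
$\int_Ij^2\le\frac14G_I\int_I\lambda'^2$ for every nondecreasing
Lipschitz $\lambda\le\sigma$ that agrees with $\sigma$ at the ends of
$I$. The constant $G_I$ suffices because only transition operators
between times in $I$ occur.

Let $e$, $e_-$, $e_+$ be the root mean squares of $j$ over $I$, its
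first half and its second half. Suppose that $e_->e_+$. For
$\theta\in[\frac12,1[$, let $\lambda$ be the piecewise affine
reparametrization of $\sigma$ that spends the fraction $\theta$ of the
time on the first half. This gives
\[
2(e_-^2+e_+^2)\le G_I\Big(\frac{e_-^2}\theta+\frac{e_+^2}{1-\theta}\Big).
\]
Optimizing in $\theta$ yields
\[
(e_--e_+)^2\le(G_I-1)(e_-+e_+)^2\le4(G_I-1)e^2 .
\]
Hence $e_+\ge(1-2\sqrt{G_I-1})\,e$, which is trivial if $e_-\le e_+$.
Multiplying over $n$ gives $j(t)^2\ge H(t)/(4(t-s))$. Letting
$\eps\to0$ proves \eqref{localLSI}.

The rest follows \cite{CT}. Let $\tilde\mu=\mu_sP$. Integrating the
Harnack inequality of Theorem~\ref{main} over a fixed ball gives
$(Pf)^2\le Ce^{C\rho_s(o,\cdot)^2}\tilde\mu(f^2)$, with $C$ depending on
$s$. So $P$ is bounded from $L^2(\tilde\mu)$ to $L^4(\mu_s)$. It also
preserves the integrals of nonnegative functions. Differentiating the
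Riesz--Thorin bound at the $L^1$ endpoint gives
\[
\mu_s(Pf^2\log Pf^2)\le\tfrac23\tilde\mu(f^2\log f^2)+C_s
\qquad\text{if }\tilde\mu(f^2)=1 .
\]
Together with \eqref{localLSI}, integrated against $\mu_s$, this yields
\[
\tilde\mu(f^2\log f^2)\le48(t-s)\,\tilde\mu(|\nabla f|^2)+3C_s .
\]
As $\tilde\mu$ is finite, $\log$ may be replaced by $\log^+$ at the cost
of a larger $C_s$. Since $\varrho$ is bounded, $\tilde\mu$ and $\mu_t$
are comparable, with a constant independent of $s$. Taking $s$ close to
$t$ completes the proof.
\end{proof}

\end{document}
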